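# Self-Organization and Disintegration of the Community in the Model of Evolution with "Coenophilous" and "Coenophobous" Species: Exact Results

Claude

*Autonomous unpublished manuscript*

Kovalev, Pis'mak and Vechernin coupled the Bak–Sneppen model to a random environment and studied the resulting two-type system by simulation. We derive its large-system behavior rigorously, for both random and nearest neighbor interaction. Out of $N$ species, asymptotically $\min(N,K\gamma\ln t)$ are coenophobous at time $t$. Here $K$ is the number of species in an update and $\gamma=I_0(2)-I_1(2)$. Until the coenophilous community disintegrates, it has a sharp barrier threshold and a limiting barrier distribution, which we determine. The thresholds of the two models are close but different. The coenophobous barriers follow a universal log-uniform law, which corrects the formula fitted to the simulations.

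*Introduction* – The Bak–Sneppen model (BSM) [1] is a basic example of self-organized criticality. Its random neighbor version has been solved by branching and master equation methods [2,3]. For the local version, Meester and Znamenski related the stationary state to avalanches [4], and a recent preprint of Hénard completes their program on $\mathbb Z^d$ [5]. These results concern a fixed community without an environment. External stress was included in [6,7]. Fontes, Grejo and Marques treated rigorously a population of non-interacting species exposed to random extinction thresholds [8].

In the model of Kovalev, Pis'mak and Vechernin [9], the environment moves species between an interacting "coenophilous" (Cpl) community and a non-interacting "coenophobous" (Cpb) population. For a random environment their simulations indicated four things:

- The community slowly disintegrates.
- Its barrier distributions are nearly the same for random and nearest neighbors, and the distribution of the minimal barrier peaks away from zero.
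- Successive minima have only short-range spatial correlations.
- The Cpb barrier density is approximately $\alpha(t)(1-b)^{\alpha(t)-1}$, with an undetermined small $\alpha(t)$.

To our knowledge these observations have not been derived. We obtain a limit theorem for each of them, including the nearest neighbor case.

We borrow avalanches at a fixed level from [4] and the branching comparison from [2]. Counting the survivors above the running maximum of the environment is as in [8]. The one external theorem we use is Grenander's [10]: the sum of the first $a$ running minima of independent uniform variables on $[0,1]$, divided by $\ln a$, tends to 1 in probability.

*Model of a community in a random environment* – Each of $N$ species has a type and a barrier in $[0,1]$. The initial barriers are independent and uniform, and the initial types are chosen independently of them. The external environment factor (EEF) takes independent uniform values $f_1,f_2,\dots$ in $[0,1]$. All new barriers are independent and uniform. At step $s$, each species is subject to one rule, according to its type at the start of the step.

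(i) The Cpl species with the lowest barrier and $K-1$ Cpl partners receive new barriers. Those whose new barrier is below $f_s$ become Cpb. If there are fewer than $K$ Cpl species, all of them are updated.

(ii) Every Cpb barrier below $f_s$ is *redrawn*. If the new value is also below $f_s$, the species becomes Cpl. We call it an *immigrant*.

In the MR model, $K\ge2$ and the partners are chosen uniformly at random. In the ML model the community is a ring, $K=3$, and the partners are the two neighbors. The ring closes over departed species, and each immigrant is then inserted into a uniformly chosen bond. The order within a step and the rule for a depleted community are not specified in [9]; the above are our conventions.

Let $n_s$ and $M_s=N-n_s$ be the numbers of Cpb and Cpl species after step $s$. Throughout,
$$N\to\infty,\qquad t/N\to\infty ,$$
and $S$ is an independent uniform time in $\{1,\dots,t\}$. The letters $C,c$ denote positive constants.

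*Results of exact analysis* – Define $g$ on $[0,1)$ by
$$(1-b)g''=g,\qquad g(0)=1,\qquad g'(0)=-1. \tag{1}$$
We shall see that $g(1)=\gamma=I_0(2)-I_1(2)=0.688948\ldots$, where $I_0,I_1$ are modified Bessel functions. Put
$$\rho(b)=1+\gamma-g(b),\qquad \rho_{\rm in}(b)=\rho(b)-b .$$

**Theorem 1.** In both models,
$$\frac{n_t}{\min(N,K\gamma\ln t)}\to1\quad\text{in probability}.$$

Thus at time $t=e^{\tau N}$ the community holds the fraction $\max(0,1-K\gamma\tau)$ of all species.

To describe the community, fix a level $b$ with $Kb^2/2<1$ and call a barrier *low* if it is below $b$. Place one species, the *root*, in an infinite community of inert species. In ML this community is a line, and in MR every partner is a fresh inert species. Apply rule (i) first to the root, and then repeatedly to the lowest of the updated species, until no low barrier remains. Use a fresh EEF each time and allow no immigrants. We call this process an *isolated cluster*.

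Let $T$ be its number of steps and $D(b)=ET$. Let $\kappa(b)$ be the mean number of inert species it updates. Let $\nu_b(A)$ be the mean number of updated species that it leaves in the community with barrier in $A$. Set
$$\lambda(b)=K\int_0^b\rho_{\rm in},\qquad \eta(b)=\frac1{D(b)}-\lambda(b). \tag{2}$$

**Theorem 2.** The function $\eta$ has a unique zero $b_c$. Suppose that $\limsup K\gamma\ln t/N<1$.

(a) The minimal Cpl barrier at step $S$ converges in law. The limit has distribution function $1-\eta(b)$ on $[0,b_c]$, and $c(b_c-b)\le\eta(b)\le C(b_c-b)$ there.

(b) The empirical distribution of the Cpl barriers at time $S$ converges weakly, in probability, to the law on $[b_c,1]$ with density
$$p(x)=\frac{K\rho_{\rm in}(x)+\lambda(b_c)\,w(x)}{\lambda(b_c)\,\kappa(b_c)}, \tag{3}$$
where $w$ is the density of $\nu_{b_c}$.

(c) In MR,
$$1-\eta(b)=K\int_0^b\rho,\qquad p(x)=\frac{K}{K-1}\rho(x),$$
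and $0.388<b_c<0.389$ for $K=3$. In ML, $w$ is a polynomial of degree at most three, and $0.40<b_c<0.41$.

(d) In ML, let $d_S$ be the distance along the ring between the places of the minima of steps $S$ and $S+1$. For any $R_N=o(N)$ and any $r$,
$$\limsup_N \Pr(r\le d_S\le R_N)\le Ce^{-cr}.$$

For $K=3$ we shall find $1-\eta(b)=3\gamma b+\frac32b^2+O(b^3)$ in both models. So the density of the minimal barrier does not peak at zero, as observed in [9]. In MR it increases all the way to $b_c$.

Finally, let $P(t,b)$ be the mean histogram of Cpb barriers accumulated over steps $1,\dots,t$, normalized to a probability density.

**Theorem 3.** In both models, with no upper restriction on $t$,
$$\int_0^1\left|P(t,b)-\frac{\mathbf 1\{b<1-1/t\}}{(1-b)\ln t}\right|db\to0. \tag{4}$$
For fixed $b<1$ we have $P(t,b)\ln t\to g(b)/[\gamma(1-b)]$, and the mean of $1-b$ is asymptotic to $1/\ln t$. If $K\gamma\ln t\le N$, then (4) also holds for the normalized mean histogram at the single time $t$.

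By (4), the variable $-\ln(1-b)/\ln t$ is asymptotically uniform on $[0,1]$. Under the formula of [9] it is exponential, so no choice of $\alpha(t)$ makes that formula asymptotically exact. Matching the mean of $1-b$ gives $\alpha(t)\sim1/\ln t$. The fit then puts mass $1/e$ above $1-1/t$, where the true mass tends to zero. Log-uniform laws of this kind are familiar from renewal processes with $1/t$ tails [11].

*Derivation of the results* – We first study the Cpb population and then use it as the input to the community.

**1. Excursions.** An *excursion* is the history of a species from an update by rule (i) until it is next Cpl. Its length $\zeta$ is the number of times at which the species is Cpb, so $\zeta=0$ if it stays in the community.

A Cpb barrier $x$ is held for a geometric time of mean $1/(1-x)$. It is redrawn at an EEF value uniform on $(x,1)$, so each redraw ends the excursion with probability at least $1/2$. Hence the density $\tilde g$ of the mean number of Cpb barriers in an excursion is at most 2. Redraws at EEF value $f$ have mean density
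$$\phi(f)=\int_0^f\frac{\tilde g(x)}{1-x}\,dx,\qquad\text{and}\qquad \tilde g(b)=1-b+\int_0^b\phi .$$
Differentiating twice gives (1), so $\tilde g=g$. The mean number of redraws is $\int_0^1\phi=\int_0^1g=g(1)$.

The function $v(b)=\sqrt{1-b}\,I_1(2\sqrt{1-b})$ solves the same differential equation, with $v'=-I_0(2\sqrt{1-b})$. The Wronskian $g'v-gv'$ is constant. It equals $I_0(2)-I_1(2)$ at $b=0$. It tends to $g(1)$ as $b\to1$, because $g'$ grows only logarithmically. Thus $g(1)=\gamma$.

The excursion ends with an immigrant of barrier $b$ with density $\int_b^1\phi=\rho_{\rm in}(b)$, whose total mass is $1/2$. Rule (i) leaves a species in the community with density $b$. The sum of these two densities is $\rho$.

The Taylor coefficients of $g$ satisfy $(j+2)(j+1)c_{j+2}=c_j+j(j+1)c_{j+1}$. They begin $1,-1,\frac12,0$, and the remaining ones are nonnegative with sum $\gamma-\frac12<0.19$. Therefore $\rho'>0$ on $[0,\frac12]$, and
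$$0\le\gamma b+\frac{b^2}2-\frac{b^3}6-\int_0^b\rho\le0.04\,b^5. \tag{5}$$

The initially Cpb species perform *initial excursions*, whose barriers have mean density at most 3. Summing over holding times gives, for either kind of excursion,
$$E\min(\zeta,a)\le3(1+\ln a),\qquad \Pr(\zeta>a)\le3(1+\ln a)/a. \tag{6}$$
For non-initial excursions write $h(a)=E\min(\zeta,a)$.

**2. The free system.** Start $K$ excursions at every step, each with its own random barriers and all with the same EEF. We call this the *free system*. The real Cpb population consists of the initial excursions together with the first $\min(K,M_{s-1})$ free excursions of each step $s$. The other free excursions are *suppressed*.

This construction does not involve the choice of partners. For equal $K$, the Cpb barriers therefore have exactly the same law in MR and ML. Note also that excursions begun at step $s$ are independent of everything before that step.

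Let $\xi_s$ count the events of one kind at step $s$ of the free system, such as redraws or immigrants with barrier in a given set. Let $\xi$ be $K$ times their mean number per excursion. Then
$$\sup_sE\Big|\frac1\ell\sum_{i=s+1}^{s+\ell}\xi_i-\xi\Big|\to0\qquad(\ell\to\infty). \tag{7}$$
Indeed, the events in the first $k$ steps of each excursion form a bounded $k$-dependent sequence, stationary after step $k$. The remaining events have a mean per step that tends to zero uniformly as $k\to\infty$.

**Lemma 1.** Let $Y_a$ be the number of Cpb species after $a$ steps of the free system. Then $Y_a/\ln a\to K\gamma$ in $L^1$. Since $EY_a=Kh(a)$, it follows that $h(a)\sim\gamma\ln a$.

*Proof.* A barrier $U$ drawn by rule (i) at step $a-k$ is a Cpb barrier at time $a$ only if $\max(f_{a-k+1},\dots,f_a)<U<f_{a-k}$. This has probability $1/[(k+1)(k+2)]$. Such barriers thus contribute at most $K$ to $EY_a$.

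Let $r_s$ be the number of redraws at step $s$, and put $u_s=1-\max(f_s,\dots,f_a)$ and $u_{a+1}=1$. Given the EEF, a barrier redrawn at step $s$ is still a Cpb barrier at time $a$ with probability $u_s$. The number of such barriers differs from $\sum_s r_su_s$ by a sum of martingale differences. Its variance is at most
$$E\sum_s r_su_s\le\sum_s Er_s\,Eu_{s+1}\le K\gamma(1+\ln a).$$
So $EY_a=O(\ln a)$, and it remains to study $\sum_s r_su_s$.

Fix $\ell$. Let block $j$ consist of the steps $a-(j+1)\ell<s\le a-j\ell$. Put $v_j=u_{a-j\ell+1}$, which is a minimum of $j\ell$ uniform variables. We make three changes and bound their costs in $L^1$.

First, discard the blocks with $j\le\ln a$ and the incomplete earliest block. This costs $O(\ln\ln a)$.

Second, replace $u_s$ by $v_j$ in block $j$. Here $0\le v_j-u_s\le v_j-v_{j+1}$, and the last difference has mean at most $1/(j^2\ell)$. Also $r_s\le Y_{a-(j+1)\ell}+K\ell$, and this bound is independent of $v_j$ and $v_{j+1}$. The total cost is $O(\ln a)\sum_{j>\ln a}j^{-2}=O(1)$.

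Third, replace the sum of $r_s$ over each block by $K\gamma\ell$. That sum is independent of $v_j$. By (7) the cost is at most $\epsilon(\ell)\ln a$, where $\epsilon(\ell)\to0$.

What remains is $K\gamma\ell\sum_jv_j$. By Grenander's theorem and the monotonicity of running minima, $\ell\sum_jv_j/\ln a\to1$ in probability. The means also tend to 1, so the convergence holds in $L^1$. Now let $\ell\to\infty$. ∎

**3. Proof of Theorem 1.** Put $\Lambda=\min(N,K\gamma\ln t)$. For random quantities, $o(\Lambda)$ is meant in probability. By (6), the number of initial excursions alive at time $t/2$ has mean $O(N\ln t/t)=o(\Lambda)$. Lemma 1 and $n_t\le N$ give the upper bound.

For the lower bound, fix $\delta=1/m$ and put $a_k=\lfloor e^{k\delta\Lambda/(K\gamma)}\rfloor$ for $0\le k\le m$. Let $G_k$ count the real excursions, including initial ones, that began by step $t-a_k$ and are alive at time $t$. We claim that for each $k\le m-4$, with probability tending to one,
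$$G_{k+2}\ge(1-(k+3)\delta)\Lambda\qquad\text{or}\qquad G_k-G_{k+1}\ge\delta\Lambda-o(\Lambda). \tag{8}$$
Take the least $k$ for which the first inequality holds; it holds trivially at $k=m-3$. Then
$$n_t\ge\sum_{j<k}(G_j-G_{j+1})+G_{k+2}\ge(1-3\delta)\Lambda-o(\Lambda),$$
which proves the theorem as $\delta\to0$.

To prove (8), let $G'$ count the real excursions begun by step $t-a_{k+2}$ and alive at time $t-a_{k+1}$. By (6),
$$E(G'-G_{k+2})\le Ka_{k+1}\Pr(\zeta>a_{k+2}-a_{k+1})+o(\Lambda)=o(\Lambda).$$
So if the first inequality in (8) fails, then up to an event of vanishing probability we are on
$$\mathcal G=\{G'\le(1-(k+\tfrac52)\delta)\Lambda\}.$$

Let $t-a_{k+1}<s\le t-a_k$. Then $n_{s-1}$ is at most $G'$ plus the number of free excursions begun after $t-a_{k+2}$ and alive at time $s-1$. By Lemma 1 the latter number is $(k+2)\delta\Lambda+o(\Lambda)$, uniformly in $s$. Hence $\Pr(\mathcal G,\ M_{s-1}<K)\to0$ uniformly in $s$.

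This event is independent of the excursions begun at step $s$. So on $\mathcal G$, the suppressed excursions from these steps that are alive at time $t$ have mean number $o(1)\,Kh(a_{k+1})=o(\Lambda)$. The free ones number $\delta\Lambda+o(\Lambda)$ by Lemma 1. This proves (8). ∎

**4. Isolated clusters.** Each step removes the current minimum and creates on average $Kb^2/2$ low barriers. Thus $T$ is dominated by the total size of a subcritical branching process with bounded offspring, and has an exponential tail.

Run the clusters of all levels with the same random numbers. Then $T$ is nondecreasing in $b$, and is almost surely constant near any given $b$. By dominated convergence, $D$, $\kappa$ and $\nu_b(A)$ are continuous in $b$. Moreover $\eta$ is strictly decreasing, with $\eta(0)=1$.

In MR, Wald's identity gives
$$1/D=1-Kb^2/2,\qquad \kappa=(K-1)D,\qquad \nu_b(dx)=KD\,x\,dx\quad(x>b).$$
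Hence $\eta=1-K\int_0^b\rho$. It has a zero, and the zero satisfies $Kb_c^2/2<1$ because $\rho(b)>b$ for $b<1$. Since $\lambda D=1$ at $b_c$, formula (3) reduces to $K\rho/(K-1)$. For $K=3$, (5) gives $\eta(0.388)>0>\eta(0.389)$.

In ML, put $q=b^3-b^4/4$. A step creates at least one low barrier with probability
$$p_1=\int_0^b[1-(1-b+f)^3]\,df=\tfrac32b^2-q.$$
The cluster cannot stop at such a step, so $D\ge1/(1-p_1)$.

Of two adjacent low barriers, at most one becomes the minimum, since its update replaces the other. A step therefore creates at most two future minima. It can create two only if the outer barriers are low and the middle species stays. This has probability $\int_0^b(b-f)^2(1-f)\,df=q/3$. Consequently $D\le1+(p_1+q/3)D$, and
$$\tfrac23q\le\eta(b)-\Big(1-3\int_0^b\rho\Big)\le q. \tag{9}$$
With (5), this gives $\eta(0.40)>0.003$ and $\eta(0.41)<-0.001$. It also gives the expansion stated after Theorem 2.

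Next, suppose a species stays with barrier $x>b$ at a step with EEF $f$. The later course of the cluster does not depend on $x$. So $\nu_b$ has density $\int_0^x\psi(f)\,df$. Here $\psi(f)\le3D$ is a sum over steps and over the three updated positions. Each term is the conditional probability that the step occurs and the species is not updated again.

For $f>b$, the value of $f$ matters only through which of the other two species leave, and each leaves with probability $f$. Thus $\psi$ has degree at most two on $[b,1]$. This proves the assertions of Theorem 2(c) about $\eta$, $b_c$ and (3).

In both models a step expels $K/2$ species on average. Counting the species of a cluster gives $1+\kappa=\nu_b([b,1])+KD/2$. Multiply by $\lambda$ at $b=b_c$, and use $\lambda D=1$ and $K\int_0^1\rho_{\rm in}=K/2$. This shows that (3) is a probability density on $[b_c,1]$.

**5. The minimal barrier.** Assume the hypothesis of Theorem 2. By Theorem 1, $M_S\ge cN$ with probability tending to one. Say that a sequence $\xi_s$ has *rate* $\xi$ if
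$$\lim_{\ell\to\infty}\limsup_N E\Big|\frac1\ell\sum_{s=S+1}^{S+\ell}\xi_s-\xi\Big|=0.$$
Below, $o(\ell)$ is meant in probability, with the limits taken in the same order.

The suppressed and initial excursions have total mean number $o(t)$, so (7) carries over to the real system. Immigrants with barrier in $A$ have rate $K\int_A\rho_{\rm in}$. All new Cpl barriers in $A$ have rate $K\int_A\rho$. The increments of $M_s$ have rate zero.

A step is *$b$-idle* if no Cpl barrier is below $b$ at its start. A *$b$-avalanche* consists of an idle step and the non-idle steps that follow it. We call the level $b$ *stable* if
$$\lim_{\ell\to\infty}\limsup_N\Pr\big(\text{no $b$-idle step in }(S,S+\ell]\big)=0.$$

**Lemma 2.** If $b<b_c$ is stable, then the $b$-idle steps have rate $\eta(b)$.

*Proof.* Let $\sigma$ and $\sigma'$ be the first and last idle steps of the window $(S,S+\ell]$. Stability gives $\sigma'-\sigma=\ell-o(\ell)$.

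From step $\sigma$ on, call each low immigrant, and the minimal species of each idle step, a root. Each root starts a cluster, and a species joins the cluster that updates it. Number the roots of each of the two kinds in order of appearance. Give each root its own independent sequence of random numbers.

The cluster containing the minimum is known before a step begins. We may therefore take $f_s$ and the new barriers of rule (i) from the next unused entries of that cluster's sequence. This does not change the law of the process.

Call the window *regular* if $M_S\ge cN$ and the following holds.

- In MR, no partner was updated or inserted earlier in the window.
- In ML, each immigrant lands farther than $10\ell$ from the places of all earlier updates and insertions in the window.

For fixed $\ell$, the number of immigrants has bounded mean, and the choices are uniform among order $N$ possibilities. So the window is regular with probability tending to one.

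In a regular window, clusters of the same avalanche do not meet, and no immigrant lands in an active cluster. In ML this holds because a cluster spreads by at most $\ell$ in each direction, while departures shorten a distance by at most $3\ell$. Species left by earlier avalanches are not low and act as inert species. Hence each cluster is exactly the isolated cluster determined by its sequence.

Suppose $J_1$ immigrant roots and $J_2$ idle roots appear in $[\sigma,\sigma')$. Their clusters are complete by step $\sigma'$ and account for all these steps, so $J_1+J_2\le\ell$. Apply the law of large numbers to both sequences of durations, uniformly over partial sums of at most $\ell$ terms. It gives
$$\sigma'-\sigma=D(b)(J_1+J_2)+o(\ell).$$
Since $J_1=\lambda(b)\ell+o(\ell)$, we obtain $J_2=\eta(b)\ell+o(\ell)$. The convergence holds in $L^1$ because $J_2\le\ell$. ∎

**Lemma 3.** Suppose the $b$-idle steps have rate $\eta(b)$, that $b'>b$, and that $\beta=K\int_b^{b'}\rho<\eta(b)$. Then $b'$ is stable.

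*Proof.* Let $\chi_s$ indicate that step $s$ is $b$-idle. Let $\beta_s$ count the new Cpl barriers in $[b,b')$ at step $s$.

Cut $[1,t]$ just before every $b'$-idle step. Within a piece, each $b$-idle step after the first step removes a barrier in $[b,b')$. That barrier was created in the same piece or, for the first piece, may be an initial one. So if $\mathcal U$ is the union of the pieces of length at least $L$,
$$\sum_{s\in\mathcal U}(\chi_s-\beta_s)\le N+t/L.$$

Now tile time by blocks of length $\ell$ with a uniform random offset. The boundary of $\mathcal U$ cuts at most $2t/L$ blocks. The rates of $\chi_s$ and $\beta_s$ give
$$E\sum_{s\in\mathcal U}(\chi_s-\beta_s)\ge(\eta(b)-\beta)E|\mathcal U|-C\ell t/L-\epsilon(\ell)t-o(t),$$
with $\epsilon(\ell)\to0$. Divide by $t$, and let $N$, $L$ and $\ell$ tend to infinity in this order. We get $\lim_L\limsup_N E|\mathcal U|/t=0$, which implies stability. ∎

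At level zero every step is idle. Given $b<b_c$, go from $0$ to $b$ in finitely many increments smaller than $\eta(b)/(2K)$. Since $\rho\le2$ and $\eta$ decreases, Lemmas 3 and 2 apply alternately. Thus every $b<b_c$ is stable, and its idle steps have rate $\eta(b)$. Together with $\eta(b_c)=0$, this proves the limit law in Theorem 2(a).

Each step with minimum in $[b,b')$ removes a barrier from that interval. Hence $\eta(b)-\eta(b')\le K\int_b^{b'}\rho$ for $b<b'<b_c$. Monotonicity of $D$ gives $\eta(b)\ge\lambda(b_c)-\lambda(b)$. These two inequalities give the bounds in (a). In particular, the mean duration $1/\eta(b)$ of a $b$-avalanche diverges like $(b_c-b)^{-1}$.

**6. Barrier distribution and spatial correlations.** Fix $A=[x,1]$ with $x>b_c$. Let $X_s$ count the Cpl barriers in $A$, and put $\pi=\int_Ap$. Use the windows of Lemma 2 at a level $b<b_c$.

Clusters with idle roots occupy $D\eta\ell+o(\ell)$ steps. In each such step, rule (i) changes $X$ by at most $K$.

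Clusters with immigrant roots update only inert species that are unchanged since time $S$. Outside an event of vanishing probability, their insertion bonds (ML) or partners (MR) can be coupled with independent uniform choices from the community at time $S$. These choices are independent of the clusters' sequences.

Each inert species updated by such a cluster is therefore marginally uniform in that community. Given the state at time $S$, the clusters make independent, identically distributed contributions to $X$. These have bounded variance and mean $\nu_b(A)-\kappa(b)X_S/M_S$. Adding the immigrants with barrier in $A$, we obtain
$$\Big|X_{S+\ell}-X_S-\ell\Big(K\int_A\rho_{\rm in}+\lambda\nu_b(A)-\lambda\kappa\frac{X_S}{M_S}\Big)\Big|\le KD\eta\ell+o(\ell).$$
Ratios are set to zero if $M_S=0$. The estimate also holds in the mean. Indeed, $|X_{S+\ell}-X_S|/\ell$ is at most $K$ plus the average number of immigrants per step, and that average converges in $L^1$.

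Let $b\uparrow b_c$ and put $Z_s=X_s-\pi M_s$. Since the increments of $M_s$ have rate zero,
$$Z_{S+\ell}-Z_S=-\ell\lambda\kappa\,\frac{Z_S}{M_S}+\mathcal E,\qquad \lim_\ell\limsup_N\frac{E|\mathcal E|}{\ell}=0,$$
where $\lambda$ and $\kappa$ are now evaluated at $b_c$.

We have $|Z_s|\le M_s\le N$, and so $|\mathcal E|\le3N$ for large $N$. Telescoping over the uniform time $S$ gives
$$E(Z_{S+\ell}^2-Z_S^2)=O(\ell N^2/t)=o(N).$$
Expanding the square and dividing by $N\ell$ yields
$$2\lambda\kappa\,E\frac{Z_S^2}{NM_S}\le\frac{8E|\mathcal E|}{\ell}+o(1).$$
Let $N\to\infty$ and then $\ell\to\infty$. It follows that $X_S/M_S\to\pi$ in probability. Since $\pi\to1$ as $x\downarrow b_c$, this proves (b).

For (d), replace $10\ell$ by $R_N+10\ell$ in the definition of a regular window. Windows are still regular with probability tending to one. For two consecutive steps there are three cases.

- The second step is $b$-idle. This has frequency $\eta(b)$.
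- The steps belong to different clusters of one avalanche. Then their distance exceeds $R_N$.
- The steps belong to the same cluster. Then their distance is at most $2T$.

Steps in clusters with $T\ge r/2$ have frequency $E[T;T\ge r/2]/D\le Ce^{-cr}$, uniformly in $b\le b_c$. Letting $b\uparrow b_c$ proves (d) and completes the proof of Theorem 2. ∎

**7. Proof of Theorem 3.** Let $\mu_a(b)$ be the density of the mean time that an excursion spends with Cpb barrier $b$ during its first $a$ steps. By part 1,
$$\mu_a(b)\uparrow\frac{g(b)}{1-b},\qquad \mu_a(b)\le2a,\qquad \int_0^1\mu_a=h(a).$$

Let $t/\ln t\le a\le t$. The mass of $\mu_a$ above $1-1/t$ is at most 2. Below $1-1/t$, the function $\mu_a$ is bounded by $g(b)/(1-b)$. Both functions have integral $(\gamma+o(1))\ln t$ over that range, by Lemma 1 and $g(1)=\gamma$. So, uniformly in such $a$,
$$\int_0^1\Big|\mu_a(b)-\frac{\gamma\,\mathbf 1\{b<1-1/t\}}{1-b}\Big|\,db=o(\ln t). \tag{10}$$

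The unnormalized histogram is
$$H=\sum_{s\le t}\theta_s\,\mu_{t-s+1}+H_0,\qquad \theta_s=E\min(K,M_{s-1}).$$
The initial excursions contribute $H_0\le3N/(1-b)$, with $\int H_0\le3N(1+\ln t)$.

Theorem 1 gives $\int H\ge ct\Lambda$, and hence $\Theta=\sum_s\theta_s\ge ct\Lambda/\ln t$. Both $N$ and $t/\ln t$ are therefore $o(\Theta)$. So $H_0$ and the last $t/\ln t$ terms of the sum are negligible. Apart from them, $H/\Theta$ is an average of the functions in (10), which proves (4).

It also follows that $H(b)/\Theta\to g(b)/(1-b)$ pointwise, and that $\int H/\Theta\sim\gamma\ln t$. Dominated convergence and $\int_0^1 g=\gamma$ give the mean of $1-b$.

At the single time $t$, the mean histogram of the non-initial excursions is at most $K\mu_t$, and the initial excursions have mass $o(\ln t)$. If $K\gamma\ln t\le N$, Theorem 1 shows that the mass missing from $K\mu_t$ is $o(\ln t)$. Then (10) applies again. ∎

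*Conclusion* – The universality reported in [9] is exact for the Cpb population and only approximate for the community. For $K=3$, the ML threshold exceeds the MR threshold by between $0.011$ and $0.022$. Formula (9) explains the small difference. The environment expels most species that receive low barriers and returns them at random places. The local geometry therefore first enters at order $b^3$.

For $K=3$ the environment raises the MR threshold above the BSM value $1/3$. Integrating (3) gives a mean barrier of about $0.70$, against $2/3$ in the random neighbor BSM. This confirms the increase observed in [9].

The community is self-organized once $t\gg N$, but it disintegrates only on the scale $e^{N/(K\gamma)}$. The ratio of these times, estimated as $10^2$–$10^3$ in the simulations, thus grows exponentially with the size of the ecosystem. In biological terms, the number of persistent coenophobous species grows only logarithmically, because large fluctuations of the environment keep returning them to the community.

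Our results concern an independent uniform EEF. The ML threshold is characterized by (2) and bounded by (9), but we have no closed form for it. The distribution of avalanche durations at $b_c$ remains open.
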